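\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathscr L}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Nonlocal degenerate convection--diffusion equations]
{Continuity of entropy solutions to nonlocal\\
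degenerate convection--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a degenerate nonlocal diffusion prevents shocks in
$\partial_tu+\Div F(u)+\LL\varphi(u)=f$. Let the jump measure $\mu$ of $\LL$
be symmetric, of order less than two, and comparable to a radially
nonincreasing kernel. Then $\varphi(u)$ is continuous for every bounded
entropy solution, every locally Lipschitz $F$ and every continuous
nondecreasing $\varphi$ if and only if $\int_{|z|<1}|z|\dd\mu=\infty$.
For $(-\Delta)^s$ this means $s\ge1/2$. If $\varphi$ is Lipschitz, we obtain
a logarithmic modulus whose exponent is optimal at $s=1/2$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
Fix an open set $E\subset\R^N$, $N\ge1$, and a time $T>0$. This paper
concerns bounded entropy solutions of
\begin{equation}\label{equ}
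 \partial_tu+\Div F(u)+\LL\varphi(u)=f
 \qquad\text{in }E_T:=E\times(0,T).
\end{equation}
We assume throughout that
\begin{equation}\label{structure}
 \begin{cases}
 F:\R\to\R^N\text{ is locally Lipschitz},\\
 \varphi:\R\to\R\text{ is continuous and nondecreasing},\\
 |f(x,t)|\le g(t)\text{ for some }g\in L^1(0,T).
 \end{cases}
\end{equation}
In particular, $\varphi$ may be constant on any number of intervals. The
diffusion is the L\'evy operator
\[
 \LL\psi(x)=\frac12\int_{\R^N}
   \bigl(2\psi(x)-\psi(x+z)-\psi(x-z)\bigr)\dd\mu(z),
\]
where $\mu$ is a nonnegative measure on $\R^N\setminus\{0\}$, invariant
under $z\mapsto-z$, with $\int\min\{1,|z|^2\}\dd\mu<\infty$.

Convection creates shocks, and we ask when the diffusion is strong enough
to keep them out of $\varphi(u)$. We answer this for all measures that
satisfy
\begin{equation}\label{kernel}
 \Lambda^{-1}J(|z|)\dd z\le\dd\mu\le\Lambda J(|z|)\dd z\ \text{ in }B_1,
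 \qquad \int_{B_1}|z|^\alpha\dd\mu<\infty,
\end{equation}
for some nonincreasing $J:(0,1]\to[0,\infty)$, some $\Lambda\ge1$ and some
$\alpha<2$. No smoothness or scaling property of $J$ is required.

\begin{theorem}[Sharp criterion for continuity]\label{main}
Let $\mu$ satisfy \eqref{kernel}. The following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\int_{B_1}|z|\dd\mu=\infty$.
\item[(ii)] For all $E$, $T$, all $F,\varphi,f$ as in \eqref{structure}, and
every local entropy solution $u$ of \eqref{equ} in the sense of
Definition~\ref{def:entropy}, the function $\varphi(u)$ has a continuous
representative in $E_T$.
\end{itemize}
\end{theorem}

The proof is quantitative; see Proposition~\ref{sum}. For kernels of
fractional type it gives the following estimate, in which
$Q_r=B_r(x_o)\times(t_o-r^{2s},t_o)$.

\begin{theorem}[A Dini-type estimate]\label{dini}
Let $s\in[1/2,1)$ and
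$\Lambda^{-1}|z|^{-N-2s}\dd z\le\dd\mu\le\Lambda|z|^{-N-2s}\dd z$ in $\R^N$.
Let $u$ be a local entropy solution of \eqref{equ} with $f=0$ and with
$\varphi$ locally Lipschitz. If $\rho\le1$ and $Q_\rho\Subset E_T$, then
\begin{equation}\label{dini-est}
 \int_0^\rho\essosc_{Q_r}\varphi(u)\,\frac{\dd r}r
 \le C\essosc_{\R^N\times(0,T)}u .
\end{equation}
Consequently, for $0<r<\rho$,
\begin{equation}\label{log-est}
 \essosc_{Q_r}\varphi(u)\le\frac{C}{\log(\rho/r)}
 \essosc_{\R^N\times(0,T)}u .
\end{equation}
The constant $C$ depends only on $N,s,\Lambda$ and on the Lipschitz
constants of $F$ and $\varphi$ on $[\essinf u,\essup u]$.
\end{theorem}

One family of equations shows that both the criterion and the rate are
sharp.

\begin{theorem}[Optimality]\label{sharp}
Let $m\ge3$, $F(u)=\frac12u^2e_1$, $\varphi(u)=|u|^{m-1}u$ and $f=0$. In
each case below there are a time $T_*\in(0,\infty)$ and a bounded entropy
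solution in $\R^N\times(0,\infty)$, with smooth initial datum, having the
stated property.
\begin{itemize}
\item[(a)] If $\int_{B_1}|z|\dd\mu<\infty$, then no representative of
$\varphi(u)$ is continuous at $(0,T_*)$. Condition \eqref{kernel} is not
needed here.
\item[(b)] If $\LL=(-\Delta)^{1/2}$, then there are $c>0$ and radii $r(t)$,
tending to zero as $t\uparrow T_*$, such that
\[
 \essosc_{B_{r(t)}}\varphi(u(\cdot,t))
 \ge c\bigl(1+|\log r(t)|\bigr)^{-\frac m{m-2}},\qquad 0<t<T_*.
\]
\end{itemize}
\end{theorem}

Since $m/(m-2)\to1$ as $m\to\infty$, the logarithm in \eqref{log-est}
cannot be replaced by a higher power of it when $s=1/2$.

\begin{remark}
The solution itself can be discontinuous. Indeed, if $\varphi$ is constant
on an interval, every Kru\v zkov solution of $\partial_tu+\Div F(u)=0$ with
values in that interval solves \eqref{equ} with $f=0$. Under (i), this is
the only obstruction: $u$ is continuous at each point where the value of
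$\varphi(u)$ has a single preimage. If $\varphi$ is strictly increasing,
there are no shocks at all.
\end{remark}

\subsection{Novelty and Significance}
Entropy solutions of fractional conservation laws were introduced by
Alibaud \cite{Al}. Cifani and Jakobsen \cite{CJ} developed the theory for
\eqref{equ} with degenerate Lipschitz $\varphi$ and proved existence and
uniqueness. Continuous dependence and time regularity in $L^1$ are studied
in \cite{ACJ}, and bounded domains and energy estimates in \cite{AEJM}. To
our knowledge, the continuity of $\varphi(u)$ has remained open in this
class, including for the critical operator $(-\Delta)^{1/2}$. Pointwise
results are available when either the degeneracy or the convection is
absent.

For linear diffusion $(-\Delta)^su$, smoothing was proved in \cite{DGV} for
$s>1/2$ and in \cite{KNS,CC,Si11} for $s=1/2$. Shocks can form for $s<1/2$
\cite{ADV,KNS}. The result closest to Theorem~\ref{main} is due to
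Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}. They identified
condition (i) as the threshold for global smoothness in the one-dimensional
Burgers equation with linear diffusion and smooth periodic data, under
scaling and regularity assumptions on the kernel. Theorem~\ref{main} shows
that no degeneracy of $\varphi$ moves this threshold. It applies in every
dimension, to every locally Lipschitz flux, and to solutions that are
merely bounded and solve the equation only locally.

For $F=0$, continuity is known for Stefan, porous medium and fast diffusion
nonlinearities; see \cite{AC,ACM,DQR16,DQR18}, the logarithmic modulus of
Kim, Lee and Prasad \cite{KLP}, and the result of Z.~Li \cite{Li} for tails
that are integrable in time. Several of these works allow measurable
kernels that are not translation invariant, which our method does not. On
the other hand, they impose a structure on $\varphi$, whereas we use only
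its modulus of continuity.

\subsection{Method of proof}
The difficulty is that convection acts on $u$, while the diffusion sees
only $\varphi(u)$, whose oscillation can be much smaller. For operators of
order at most one, zooming in does not make the convection small. Smooth
barriers are also unavailable, because $\LL$ cannot be evaluated pointwise
on their composition with a rough $\varphi$.

We work instead with the supremum of $u$ over $B_r(x)$, viewed as a function
of $(x,r,t)$. It is a distributional subsolution in $(x,t)$. We average it
in $(x,r)$ over balls that all contain $B_R$ and lie in $B_{4R}$. The
operator $\LL$ then falls on a smooth weight, so that no regularity of
$\varphi$ is used, and yet the average bounds $u$ pointwise in $B_R$. If
$R=R(t)$ shrinks faster than the characteristics, the convection is
absorbed without any error.

Doing the same for the infimum gives two moving levels that enclose $u$ on
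a backward cone. Jumps starting at a maximum point and at a minimum point
reach a common set. This draws the levels together at a rate comparable to
the jump intensity at scale $R(t)$ times the oscillation of $\varphi(u)$.
The main error terms are differences of oscillations at different scales,
and they telescope. Since the levels cannot cross, the rate is integrable
in time. Condition (i) says that the intensity alone is not, and so the
oscillation must tend to zero.

Several ingredients come from elsewhere. Section~\ref{sec:sup} extends to
many variables the doubling argument of Kru\v zkov \cite{Kr}, in its
nonlocal form \cite{Al,CJ}; for the maximum of two subsolutions of a
conservation law, see \cite[Lemma~2.2]{Si19}. Suprema over balls of varying
radius are a classical tool for free boundaries \cite{Ca}. Silvestre
\cite{Si11} absorbs a bounded drift by a shrinking barrier whose height
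solves an ordinary differential equation. The overlap of translated jump
measures is the basis of couplings of L\'evy processes \cite{SW}. Finally,
as in \cite{Liao,Li}, we control long jumps by the oscillations at earlier
scales and keep the time-integrable term on the current, shrinking time
interval.

\subsection{Definitions and notation}
We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, and
$a\vee b=\max\{a,b\}$. Let $\LL_{\le\delta}$ and $\LL_{>\delta}$ be the
operators obtained by restricting $\mu$ to $\{|z|\le\delta\}$ and
$\{|z|>\delta\}$. The second one,
\[
 \LL_{>\delta}w(x)=\int_{|z|>\delta}\bigl(w(x)-w(x+z)\bigr)\dd\mu(z),
\]
is bounded on $L^\infty(\R^N)$.

\begin{definition}\label{def:entropy}
A function $u\in L^\infty(\R^N\times(0,T))$ is a local entropy subsolution
of \eqref{equ} if, for all sufficiently small $\delta>0$, all $k\in\R$ and
all nonnegative $\psi\in C_c^\infty(E_T)$,
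\begin{align}\label{entropy}
 \int_0^T\!\!\int_{\R^N}\Bigl[(u\vee k)\partial_t\psi
 &+F(u\vee k)\cdot\nabla\psi-\varphi(u\vee k)\LL_{\le\delta}\psi\notag\\
 &+\one_{\{u>k\}}\bigl(f-\LL_{>\delta}\varphi(u)\bigr)\psi\Bigr]
 \dd x\dd t\ge0 .
\end{align}
It is a local entropy solution if, in addition, $-u$ is a subsolution for
the data $-F(-\,\cdot)$, $-\varphi(-\,\cdot)$, $-f$.
\end{definition}

The solutions of \cite{CJ} belong to this class. To see this, average their
entropy inequality with the weak formulation and let the levels decrease to
$k$. If instead the levels increase to $k$ in \eqref{entropy}, we find that
\eqref{entropy} also holds with $\one_{\{u\ge k\}}$ in place of
$\one_{\{u>k\}}$.

\begin{remark}
Global boundedness can be relaxed. Suppose that $u$ is only locally bounded
in $E_T$ and that, for all $D\Subset E$ and $\delta>0$, the tail
$\esssup_{x\in D}\int_{|z|>\delta}|\varphi(u(x+z,t))|\dd\mu(z)$ is locally
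integrable in time. Truncate $u$ at its bounds on
$B_{2\rho}(x_o)\times(t_1,t_2)\Subset E_T$ and call the result $\tilde u$.
Then $\tilde u$ is a local entropy solution in $B_\rho(x_o)\times(t_1,t_2)$
with source
$f+\int_{|z|>\rho}(\varphi(u)-\varphi(\tilde u))(x+z,t)\dd\mu(z)$. Hence
(i) implies continuity of $\varphi(u)$ in this setting too.
\end{remark}

We fix a bounded Borel representative of $u$ and set
\[
 v=\varphi(u),\qquad I=[\essinf u,\esssup u],\qquad
 V=1+2\sum_{i=1}^N\Lip(F_i;I).
\]
Thus the length $|I|$ is the global oscillation of $u$. Unless stated
otherwise, $c$ and $C$ are positive constants determined by $N$, $V$ and
the parameter $\lambda$ of Section~\ref{sec:scales}.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} selects the scales at which the diffusion will be
used and introduces the averaged suprema. Sections~\ref{sec:sup} and
\ref{sec:balls} derive their evolution inequality. In
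Section~\ref{sec:step} we treat one dyadic scale, and in
Section~\ref{sec:proof} we sum over the scales. The examples are
constructed in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular scales}\label{sec:scales}
The intensity of $\mu$ at scale $R$ is measured by Pruitt's function
\cite{Pr},
\[
 P(R)=\int_{\R^N}\min\{1,|z|^2/R^2\}\dd\mu(z).
\]
It is continuous and nonincreasing, $R^2P(R)$ is nondecreasing, and
\begin{equation}\label{P-basic}
 \mu(\{|z|>R\})+R^{-2}\!\int_{|z|\le R}|z|^2\dd\mu=P(R),\qquad
 \int_0^1P\dd R\le2\int\min\{1,|z|\}\dd\mu .
\end{equation}
For integers $j\ge0$ put
\[
 \rho_j=2^{-j},\qquad P_j=P(\rho_j),\qquad a_j=\min\{1,\rho_jP_j\}.
\]
Given $\lambda\in(0,1]$, we call $j$ \emph{regular} if
\begin{equation}\label{regular}
 \dd\mu\ge\lambda P_j\rho_j^{-N}\dd z\quad\text{on some ball }
 D_j=B_{\lambda\rho_j}(z_j)\subset B_{\rho_j}.
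\end{equation}
Let $\G$ be the set of regular indices. The continuity proof uses only the
following property of $\mu$, which does not require radial symmetry:
\begin{equation}\label{wiener}
 \sum_{j\in\G}a_j=\infty\qquad\text{for some }\lambda\in(0,1].
\end{equation}

\begin{lemma}\label{geometric}
If $\mu\ne0$, then $\sum_{j\in\G,\,j\ge i}P_j^{-1}\le C(N,\lambda)P_i^{-1}$
for every $i\ge0$.
\end{lemma}
\begin{proof}
The function $\min\{1,4|y|^2\}-\min\{1,|y|^2\}$ is nonnegative, and it is
positive for $0<|y|<1$. By compactness, its integral over any ball of radius
$\lambda$ in $B_1$ is at least $c(N,\lambda)$. Hence \eqref{regular} gives
$P_{j+1}\ge(1+c)P_j$ for $j\in\G$. Since $P_j$ is nondecreasing in $j$, the
sum is dominated by a geometric series.
\end{proof}

\begin{lemma}\label{selection}
If \eqref{kernel} holds and $\int_{B_1}|z|\dd\mu=\infty$, then
\eqref{wiener} holds.
\end{lemma}
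\begin{proof}
In this proof the constants may depend on $\mu$. Note that $1<\alpha<2$.
Set $b_j=\rho_j^{N+1}J(\rho_j)$ for $j\ge1$. Since $J$ is nonincreasing,
\begin{equation}\label{b-bounds}
 \dd\mu\ge\Lambda^{-1}b_j\rho_j^{-N-1}\dd z\ \text{ in }B_{\rho_j},
 \qquad \mu(B_{\rho_{j-1}}\setminus B_{\rho_j})\le Cb_j/\rho_j .
\end{equation}
The two moment conditions therefore give $\sum b_j=\infty$ and
$b_j\le C2^{(\alpha-1)j}$. Using \eqref{b-bounds} in the definition of
$P_j$, we also get
\begin{equation}\label{bP}
 cb_j\le\rho_jP_j\le C\rho_j+C\sum_{i\ge1}2^{-|i-j|}b_i .
\end{equation}

Fix $\beta\in(\alpha-1,1)$, and let $\mathcal M$ be the set of $j\ge1$ such
that $b_i\le2^{\beta|i-j|}b_j$ for all $i\ge1$. For each $n\ge1$, the
sequence $i\mapsto2^{-\beta|i-n|}b_i$ tends to zero, so it attains its
maximum at some $j$. By the triangle inequality $j\in\mathcal M$, and
clearly $b_n\le2^{-\beta|j-n|}b_j$. Thus
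\[
 \infty=\sum_nb_n\le\sum_n\sum_{j\in\mathcal M}2^{-\beta|j-n|}b_j
 \le C\sum_{j\in\mathcal M}b_j ,
\]
and the lower bound in \eqref{bP} yields $\sum_{j\in\mathcal M}a_j=\infty$.

Choose $i_o$ with $b_{i_o}>0$. For $j\in\mathcal M$ we have
$b_j\ge2^{-\beta|j-i_o|}b_{i_o}\ge c\rho_j$. As $\beta<1$, the upper bound
in \eqref{bP} now gives $\rho_jP_j\le Cb_j$. By \eqref{b-bounds},
$\mathcal M\subset\G$ if $\lambda$ is small enough.
\end{proof}

\subsection{Averaged suprema}
For $w\in L^\infty(\R^N)$ define
\[
 S_rw(x)=\esssup_{B_r(x)}w .
\]
On functions of $(x,t)$, $S_r$ acts at fixed time. The result is jointly
measurable in $(x,r,t)$, since for $w\ge0$ it is the limit of $L^p$ means as
$p\to\infty$. Since $\varphi$ is continuous and nondecreasing,
$S_rv=\varphi(S_ru)$.

\begin{lemma}\label{countable}
If $(h_i)$ is a dense sequence in $B_r$, then
$\sup_iu(x+h_i,t)=S_ru(x,t)$ for a.e.\ $(x,t)$.
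\end{lemma}
\begin{proof}
Call the left-hand side $U$. For a.e.\ $(x,t)$, all the points $x+h_i$ are
Lebesgue points of $u(\cdot,t)$, so $U\le S_ru$. Conversely, translations
are continuous in $L^1_{\rm loc}$, so for each $h\in B_r$ we have
$u(x+h,t)\le U(x,t)$ a.e. Fubini's theorem gives $S_ru\le U$ a.e.
\end{proof}

Fix a nonnegative $\Phi\in C_c^\infty(B_1\times(2,3))$ with integral one.
Put $\Phi_R(x,r)=R^{-N-1}\Phi(x/R,r/R)$ and
\[
 X[w](R)=\iint S_rw(x)\,\Phi_R(x,r)\dd x\dd r
 =\iint S_{Rr}w(Rx)\,\Phi(x,r)\dd x\dd r .
\]
This is a smooth function of $R>0$, with $|X[w]'|\le C\|w\|_\infty/R$. On
the support of $\Phi_R$ we have $B_R\subset B_r(x)\subset B_{4R}$, and hence
\begin{equation}\label{sandwich}
 \esssup_{B_R}w\le X[w](R)\le\esssup_{B_{4R}}w .
\end{equation}

\begin{lemma}\label{convection}
The function $X[w]$ is nondecreasing. If $w$ takes values in $I$, then
\[
 \left|\iint F(S_rw)\cdot\nabla_x\Phi_R\dd x\dd r\right|\le V\,X[w]'(R).
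\]
\end{lemma}
\begin{proof}
Let $|x|\le1$, $r\ge2$, $|e|\le1$ and $0<h<R$. Then
\[
 B_{(R-h)r}\bigl((R-h)x\bigr)\subset B_{Rr}(Rx+he)
 \subset B_{(R+h)r}\bigl((R+h)x\bigr),
\]
because consecutive centers are at most $2h$ apart, while consecutive radii
differ by $hr\ge2h$. Taking $e=0$ proves monotonicity. The inclusions also
show that $S_{Rr}w(Rx+he_i)$ and $S_{Rr}w(Rx)$ both lie between the suprema
over the smallest and the largest ball. Therefore
\[
 \iint\bigl|F_i(S_rw(x+he_i))-F_i(S_rw(x))\bigr|\Phi_R\dd x\dd r
 \le\Lip(F_i;I)\bigl(X[w](R+h)-X[w](R-h)\bigr).
\]
Move the translation onto $\Phi_R$, divide by $h$, let $h\downarrow0$ and
sum over $i$.
\end{proof}

\section{The inequality for local suprema}\label{sec:sup}
Let $\nu$ be a finite symmetric measure with bounded density and
$0\le\nu\le\mu$. We write $|\nu|$ for its mass and $\LL^\nu$ for the
operator with jump measure $\mu-\nu$. The function
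$\nu*v(x,t)=\int v(x+z,t)\dd\nu(z)$ is continuous in $x$. The next result
says that $S_ru$ is a subsolution, and it keeps track of the jumps in $\nu$
separately.

\begin{proposition}\label{sup}
Let $u$ be a local entropy subsolution and $r>0$. Let
$\psi\in C_c^\infty(E_T)$ be nonnegative, with
$\supp\psi+(B_r\times\{0\})\subset E_T$. Then
\begin{align}\label{sup-ineq}
 \int_0^T\!\!\int_{\R^N}\Bigl[S_ru\,\partial_t\psi+F(S_ru)\cdot\nabla\psi
 &-S_rv\,\bigl(\LL^\nu\psi+|\nu|\psi\bigr)\notag\\
 &+\bigl(S_r(\nu*v)+g\bigr)\psi\Bigr]\dd x\dd t\ge0 .
\end{align}
\end{proposition}

\begin{proof}
Let $(h_i)$ be dense in $B_r$, and fix $n\ge2$.

\smallskip\noindent\textit{Step 1: multiplying the variables.}
Write $p_i=(x_i,t_i)$, $\mathbf p=(p_1,\dots,p_n)$ and
$W(\mathbf p)=\max_iu(p_i)$. Let $\eta_\kappa$ be a standard mollifier on
$\R^{N+1}$. For a function $\phi$ of $p=(x,t)$, set
\[
 \langle\phi\rangle(\mathbf p)
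 =\int\phi(p)\prod_{i=1}^n\eta_\kappa\bigl(p_i-p-(h_i,0)\bigr)\dd p .
\]
For small $\kappa$, the function $\Psi=\langle\psi\rangle$ is nonnegative
and belongs to $C_c^\infty((E_T)^n)$. Let $\mathbf p+z$ denote the point
obtained by adding $z$ to every $x_i$. Then
\begin{equation}\label{diagonal}
 \sum_i\partial_{t_i}\Psi=\langle\partial_t\psi\rangle,\qquad
 \sum_i\nabla_{x_i}\Psi=\langle\nabla\psi\rangle,\qquad
 \Psi(\mathbf p+z)=\langle\psi(\cdot+z,\cdot)\rangle(\mathbf p).
\end{equation}

Let $A_i$ be the set of $\mathbf p$ for which $i$ is the first index with
$u(p_i)=W(\mathbf p)$. These sets form a partition. Freeze the variables
$p_j$, $j\ne i$, and take $k=\max_{j\ne i}u(p_j)$, so that
$u(p_i)\vee k=W$. The section of $A_i$ is $\{u(p_i)>k\}$ if $k$ is attained
at some $j<i$, and it is $\{u(p_i)\ge k\}$ otherwise. In both cases
\eqref{entropy} applies in the variable $p_i$, with test function $\Psi$.
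Integrating in the frozen variables and summing over $i$, we obtain
\begin{align}\label{many}
 \int\Bigl[W\langle\partial_t\psi\rangle+F(W)\cdot\langle\nabla\psi\rangle
 &-\varphi(W)\sum_i\LL^{(i)}_{\le\delta}\Psi\notag\\
 &+\sum_i\one_{A_i}\bigl(f-\LL_{>\delta}v\bigr)(p_i)\,\Psi\Bigr]
 \dd\mathbf p\ge0 ,
\end{align}
where $\LL^{(i)}_{\le\delta}$ acts in $x_i$.

\smallskip\noindent\textit{Step 2: the nonlocal terms.}
On $A_i$ we have $v(p_i)=\varphi(W(\mathbf p))$, while always
$v(x_i+z,t_i)\le\varphi(W(\mathbf p+z))$. We use the second fact for the
jumps in $\mu-\nu$ only. This gives, on $A_i$,
\begin{align*}
 -\LL_{>\delta}v(p_i)
 &\le\int_{|z|>\delta}\bigl[\varphi(W(\mathbf p+z))-\varphi(W(\mathbf p))\bigr]
      \dd(\mu-\nu)(z)\\
 &\quad+\int_{|z|>\delta}\bigl[v(x_i+z,t_i)-\varphi(W(\mathbf p))\bigr]\dd\nu(z).
\end{align*}
The first term on the right does not depend on $i$. By symmetry of
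$\mu-\nu$ and \eqref{diagonal}, its integral against $\Psi$ equals
$-\int\varphi(W)\langle\LL^\nu_{>\delta}\psi\rangle\dd\mathbf p$.

Now let $\delta\downarrow0$ with $\kappa$ fixed. Then
$\LL^{(i)}_{\le\delta}\Psi\to0$ and $\LL^\nu_{>\delta}\psi\to\LL^\nu\psi$ in
$L^1$. Since $\nu$ is finite, \eqref{many} becomes
\begin{align*}
 \int\Bigl[W\langle\partial_t\psi\rangle+F(W)\cdot\langle\nabla\psi\rangle
 &-\varphi(W)\bigl\langle\LL^\nu\psi+|\nu|\psi\bigr\rangle\\
 &+\bigl(\max_i\nu*v(p_i)+\max_ig(t_i)\bigr)\langle\psi\rangle\Bigr]
 \dd\mathbf p\ge0 .
\end{align*}

\smallskip\noindent\textit{Step 3: passage to the limit.}
Substitute $p_i=p+(h_i,0)+q_i$, where $|q_i|\le\kappa$, and let
$\kappa\downarrow0$. The maximum is a Lipschitz function of its arguments,
$\varphi(W)=\max_iv(p_i)$, translations are continuous in $L^1_{\rm loc}$,
and $\LL^\nu\psi\in L^1$. Hence every term converges. Moreover,
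$\max_i\nu*v(x+h_i,t)\le S_r(\nu*v)(x,t)$. We arrive at \eqref{sup-ineq}
with $S_ru$ and $S_rv$ replaced by $W_n=\max_{i\le n}u(x+h_i,t)$ and
$\varphi(W_n)$. By Lemma~\ref{countable}, $W_n\to S_ru$ a.e., and dominated
convergence finishes the proof.
\end{proof}

\section{An estimate on shrinking balls}\label{sec:balls}
From now until the end of Section~\ref{sec:proof}, $u$ is a local entropy
solution. We translate a given point $x_o\in E$ to the origin and set
\begin{gather*}
 M_\pm(\rho,t)=\esssup_{B_\rho}\bigl(\pm v(\cdot,t)\bigr),\qquad
 \omega(\rho,t)=M_++M_-=\essosc_{B_\rho}v(\cdot,t),\\
 X_\pm(R,t)=X[\pm u(\cdot,t)](R),\qquad X=X_++X_- .
\end{gather*}

We call a time $t$ \emph{admissible} if $u(\cdot,t)$ takes values in $I$
a.e.\ and $t$ is a Lebesgue point of $X_\pm(R,\cdot)$ for every rational
$R>0$. Almost every time is admissible. The functions $X_\pm$ are locally
Lipschitz in $R$, uniformly in $t$. Hence an admissible time is also a
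Lebesgue point of $t\mapsto X_\pm(R(t),t)$ for every continuous positive
$R(\cdot)$. At such times, \eqref{sandwich} gives $0\le X\le|I|$.

\begin{lemma}\label{evolution}
Let $t_1<t_2$ be admissible. Let $R=R(t)$ be positive and affine on
$[t_1,t_2]$, with $R'\le-V$ and $B_{4R(t_1)}\subset E$. For $\nu$ as in
Section~\ref{sec:sup},
\begin{equation}\label{evolution-est}
 X_\pm(R(t),t)\Big|_{t_1}^{t_2}
 \le\int_{t_1}^{t_2}\Bigl[\mathcal E_\pm(R,t)-|\nu|M_\pm(R,t)
   +\sup_{B_{4R}}\bigl(\pm\nu*v(\cdot,t)\bigr)+g(t)\Bigr]\dd t ,
\end{equation}
where $\mathcal E_\pm\ge0$ is given by
\begin{align*}
 \mathcal E_\pm(R,t)&=C(N)P(R)\bigl(M_\pm(5R,t)-M_\pm(R,t)\bigr)\\
 &\quad+\int_{|z|>R}\bigl(M_\pm(5|z|,t)-M_\pm(R,t)\bigr)\dd\mu(z).
\end{align*}
\end{lemma}

\begin{proof}
It suffices to treat the upper sign, since the lower one is the same
statement for $-u$.

\smallskip\noindent\textit{Step 1: absorbing the convection.}
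Take $\psi=\zeta(t)\Phi_{R(t)}(x,r)$ in \eqref{sup-ineq}, where
$0\le\zeta\in C_c^\infty(t_1,t_2)$, and integrate in $r$. By
Lemma~\ref{convection}, in the sense of distributions,
\begin{align*}
 \frac{\dd}{\dd t}X_+(R(t),t)
 &\le(R'+V)\,\partial_RX_+-\iint S_rv\,\LL^\nu\Phi_R\dd x\dd r\\
 &\quad+\iint\bigl(S_r(\nu*v)-|\nu|S_rv\bigr)\Phi_R\dd x\dd r+g .
\end{align*}
The first term on the right is nonpositive. On the support of $\Phi_R$ we
have $S_rv\ge M_+(R,t)$ and $S_r(\nu*v)\le\sup_{B_{4R}}\nu*v$.

\smallskip\noindent\textit{Step 2: the remaining diffusion.}
We omit $t$ from the notation. Only $r\in(2R,3R)$ contributes, and then
$S_rv(x)\le M_+(|x|+3R)$. The function $-\LL^\nu\Phi_R$ has zero integral in
$x$. It can be negative only on the support of $\Phi_R$, where
$S_rv-M_+(R)\ge0$. Therefore
\begin{align*}
 -\iint S_rv\,\LL^\nu\Phi_R\dd x\dd r
 &=\iint\bigl(S_rv-M_+(R)\bigr)\bigl(-\LL^\nu\Phi_R\bigr)\dd x\dd r\\
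 &\le\iint\bigl(M_+(|x|+3R)-M_+(R)\bigr)
     \bigl(-\LL^\nu\Phi_R\bigr)_+\dd x\dd r .
\end{align*}
Split the jumps at $|z|=R$. Taylor's formula, \eqref{P-basic} and
$0\le\mu-\nu\le\mu$ give
\[
 \bigl(-\LL^\nu\Phi_R\bigr)_+
 \le\frac{C(N)P(R)}{R^{N+1}}\one_{B_{2R}\times(2R,3R)}
   +\int_{|z|>R}\Phi_R(x+z,r)\dd\mu(z).
\]
In the first term $|x|+3R\le5R$. In the second,
$|x|+3R\le|z|+4R\le5|z|$. The last double integral is thus at most
$\mathcal E_+(R,t)$. Integrating between the Lebesgue points $t_1$ and $t_2$
proves \eqref{evolution-est}.
\end{proof}

\section{Reduction of oscillation at one scale}\label{sec:step}
In this section we assume \eqref{wiener}.

\subsection{The cylinders and the tail}
Fix $\varepsilon\ge0$ and $H\ge1$ such that
\begin{equation}\label{modulus}
 |\varphi(a)-\varphi(b)|\le\varepsilon+H|a-b|\qquad\text{for }a,b\in I.
\end{equation}
By uniform continuity, such an $H$ exists for each $\varepsilon>0$. If
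$\varphi$ is Lipschitz on $I$, we may take $\varepsilon=0$. No constant below
depends on $\varepsilon$ or $H$.

Let $\ell$ be the least integer with $\sigma:=2^{-\ell}\le\lambda/8$. Let
$0<\theta\le\sigma/(32V)$; its value will be fixed in Lemma~\ref{gain}, and
until then the constants do not depend on it. Define
\[
 d_j=\begin{cases}\theta a_j/(HP_j),&j\in\G,\\0,&j\notin\G,\end{cases}
 \qquad \tau_j=\sum_{i\ge j}d_i,\qquad
 \mathcal Q_j=B_{2\rho_j}\times(t_o-\tau_j,t_o).
\]
Thus time is spent only at regular scales. Each $\tau_j$ is positive,
because $\G$ is infinite. Since $a_j/P_j=\min\{P_j^{-1},\rho_j\}$,
Lemma~\ref{geometric} gives
\begin{equation}\label{tau}
 \tau_j\le2\theta\rho_j,\qquad H\tau_jP_j\le C\theta .
\end{equation}

Suppose that $\mathcal Q_{j_o}\Subset E_T$, and translate $t_o$ to zero. Let
$\Omega_{j_o-1}$ be the global oscillation of $v$. For $j\ge j_o$ put
\[
 \Omega_j=\essosc_{\mathcal Q_j}v,\qquad
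 \mathcal T_j=\sum_{i=j_o}^jP_i(\Omega_{i-1}-\Omega_i),\qquad
 G_j=\int_{-\tau_j}^0g\dd t .
\]
The cylinders are nested, so $\Omega_j$ is nonincreasing. For a.e.\
$t\in(-\tau_j,0)$ and all $\rho>0$,
\[
 \omega(\rho,t)\le\Omega_j
   +\sum_{i=j_o}^j(\Omega_{i-1}-\Omega_i)\one_{\{\rho>2\rho_i\}} .
\]
Moreover, $\mu(\{5|z|>2\rho_i\})\le P(2\rho_i/5)\le7P_i$. If
$\sigma\rho_j/16\le R\le\sigma\rho_j$, then $5R\le2\rho_j$ and
$P(R)\le CP_j$. For such $R$ and a.e.\ $t\in(-\tau_j,0)$, it follows that
$\omega(R,t)\le\Omega_j$ and
\begin{equation}\label{error}
 \mathcal E_+(R,t)+\mathcal E_-(R,t)
 \le CP_j\bigl(\Omega_j-\omega(R,t)\bigr)+7\mathcal T_j .
\end{equation}

\subsection{Propagation from a time slice}
The error \eqref{error} contains the oscillation on one time slice. We
bound it from below by the oscillation on a later cylinder.

\begin{lemma}\label{propagation}
Let $j\ge j_o$ and $\sigma\rho_{j+1}\le R\le\sigma\rho_j$. For every
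admissible $t\in[-\tau_j,-\tau_{j+1}]$,
\[
 \Omega_{j+\ell+5}\le\omega(R,t)+2\varepsilon+2HG_j
   +C\theta\bigl(\Omega_j+\mathcal T_j/P_j\bigr).
\]
\end{lemma}
\begin{proof}
For $t\le t'\le0$ set $\widetilde R(t')=R/4-V(t'-t)$. By \eqref{tau},
$V\tau_j\le\sigma\rho_j/16\le R/8$. Hence
\[
 \widetilde R(t')\ge R/8\ge\sigma\rho_j/16=2\rho_{j+\ell+5}.
\]
Apply Lemma~\ref{evolution} on $[t,t']$, with radius $\widetilde R$ and
$\nu=0$. By \eqref{sandwich} and \eqref{error}, for each admissible
$t'\in(t,0)$,
\[
 \esssup_{B_{\widetilde R(t')}}\bigl(\pm u(\cdot,t')\bigr)
 \le\esssup_{B_R}\bigl(\pm u(\cdot,t)\bigr)+e,\qquad
 e=C\tau_j(P_j\Omega_j+\mathcal T_j)+G_j .
\]
These sets cover almost all of $\mathcal Q_{j+\ell+5}$, since
$t\le-\tau_{j+\ell+5}$. The monotonicity of $\varphi$ and \eqref{modulus}
give $\pm v\le M_\pm(R,t)+\varepsilon+He$ a.e.\ in that cylinder. Add the two
inequalities, and use \eqref{tau} to bound $He$.
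\end{proof}

\subsection{The gain at a regular scale}
Assume for the moment that all the times $-\tau_j$, $j\ge j_o$, are
admissible. Set $Y_j=X(\sigma\rho_j,-\tau_j)$, so that $0\le Y_j\le|I|$.

\begin{lemma}\label{gain}
The number $\theta$ can be chosen, in terms of $N,\lambda,V$ only, so that
for all $j\ge j_o$,
\begin{align}\label{gain-est}
 Y_{j+1}-Y_j+c\,d_jP_j\Omega_j
 &\le Cd_jP_j\bigl(\Omega_j-\Omega_{j+\ell+5}+\varepsilon+HG_j\bigr)\notag\\
 &\quad+Cd_j\mathcal T_j+2(G_j-G_{j+1}).
\end{align}
\end{lemma}

\begin{proof}
If $j\notin\G$, then $d_j=0$ and $\tau_j=\tau_{j+1}$. The claim reduces to
$Y_{j+1}\le Y_j$, which holds by Lemma~\ref{convection}.

Now let $j\in\G$. On $[-\tau_j,-\tau_{j+1}]$, let $R(t)$ be the affine
function that decreases from $\sigma\rho_j$ to $\sigma\rho_{j+1}$. Since
$d_j\le\theta\rho_j$, we have $-R'\ge\sigma/(2\theta)\ge V$.

\smallskip\noindent\textit{Step 1: the overlap.}
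Let $\nu$ have the constant density $\lambda P_j\rho_j^{-N}$ on
$D=D_j\cup(-D_j)$ and density zero elsewhere. By \eqref{regular} and the
symmetry of $\mu$, we have $\nu\le\mu$. Also $|\nu|\le CP_j$. If
$y\in B_{4R}$, then $|y|<\lambda\rho_j/2$, so
\[
 B_{\lambda\rho_j/2}(z_j)\subset y+D\subset B_{2\rho_j}.
\]
The number $\nu*v(y,t)$ is $\lambda P_j\rho_j^{-N}$ times the integral of
$v(\cdot,t)$ over $y+D$. In the difference of two such numbers, the ball
$B_{\lambda\rho_j/2}(z_j)$ cancels. What remains are integrals over two
subsets of $B_{2\rho_j}$ of equal measure. Hence, for a.e.\ $t$,
\begin{equation}\label{overlap}
 \sup_{B_{4R}}\nu*v(\cdot,t)-\inf_{B_{4R}}\nu*v(\cdot,t)
 \le\bigl(|\nu|-c_1P_j\bigr)\Omega_j,\qquad c_1=\lambda|B_{\lambda/2}| .
\end{equation}

\smallskip\noindent\textit{Step 2: the choice of $\theta$.}
Add the two inequalities \eqref{evolution-est}, and insert \eqref{error} and
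\eqref{overlap}. Since $|\nu|\le CP_j$, we get
\[
 Y_{j+1}-Y_j\le\int_{-\tau_j}^{-\tau_{j+1}}
 \Bigl[-c_1P_j\Omega_j+CP_j\bigl(\Omega_j-\omega(R(t),t)\bigr)
   +7\mathcal T_j+2g\Bigr]\dd t .
\]
By Lemma~\ref{propagation}, the second term of the integrand is at most
\[
 CP_j\bigl(\Omega_j-\Omega_{j+\ell+5}+\varepsilon+HG_j\bigr)
 +C_2\theta\bigl(P_j\Omega_j+\mathcal T_j\bigr),
\]
with $C_2$ independent of $\theta$. The choice
$\theta=\min\{\sigma/(32V),\,c_1/(2C_2)\}$ gives \eqref{gain-est} with
$c=c_1/2$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{dini}}\label{sec:proof}

\subsection{Summation over the scales}
\begin{proposition}\label{sum}
Assume \eqref{wiener} and \eqref{modulus}, and let the cylinders
$\mathcal Q_j$ have an arbitrary vertex $(x_o,t_o)$. If
$\mathcal Q_{j_o}\Subset E_T$, then for every $n\ge j_o$,
\begin{equation}\label{sum-est}
 \sum_{\substack{j\in\G\\ j_o\le j\le n}}a_j\Omega_j
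 \le CH\bigl(|I|+G_{j_o}\bigr)+C\varepsilon
 +C\sum_{\substack{j\in\G\\ j_o\le j\le n}}a_j(\varepsilon+HG_j),
\end{equation}
where $C=C(N,\lambda,V)$.
\end{proposition}

\begin{proof}
Suppose first that all the times $t_o-\tau_j$, $j\ge j_o$, are admissible.
We sum \eqref{gain-est} over $j_o\le j\le n$. Since $d_jP_j\le\theta/H$ and
$\Omega_j$ is nonincreasing,
\[
 \sum_jd_jP_j(\Omega_j-\Omega_{j+\ell+5})
 \le\frac\theta H(\ell+5)\,\Omega_{j_o}.
\]
For the tails, we change the order of summation and use \eqref{tau}:
\[
 \sum_jd_j\mathcal T_j
 \le\sum_{i=j_o}^n\tau_iP_i(\Omega_{i-1}-\Omega_i)
 \le\frac{C\theta}H\,\Omega_{j_o-1}.
\]
Finally, $Y_{j_o}-Y_{n+1}\le|I|$, and $\Omega_{j_o-1}\le\varepsilon+H|I|$ by
\eqref{modulus}. Multiplying by $H/\theta$ gives \eqref{sum-est}.

For fixed $x_o$, the admissibility assumption excludes only a null set of
times $t_o$. Approximate a general $t_o$ by times outside this set. Each
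$G_j$ is continuous in $t_o$. Each $\Omega_j$ is lower semicontinuous in
$t_o$, because a compact subset of the open cylinder $\mathcal Q_j$ lies in
all sufficiently close translates of it. Hence \eqref{sum-est} passes to the
limit.
\end{proof}

\subsection{Continuity}
\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i). Then \eqref{wiener} holds by Lemma~\ref{selection}. Fix a compact
set $\mathcal K\subset E_T$ and $\varepsilon>0$, and take $H$ as in
\eqref{modulus}. Choose $j_o$ so large that $\mathcal Q_{j_o}\Subset E_T$ and
$HG_{j_o}\le\varepsilon$ for every vertex in $\mathcal K$. This is possible
because $\tau_j\to0$ and $g$ is integrable. Since $\Omega_j$ is
nonincreasing, \eqref{sum-est} gives, for large $n$,
\begin{equation}\label{general-modulus}
 \essosc_{\mathcal Q_n}\varphi(u)\le C\varepsilon
 +C\bigl(H|I|+\varepsilon\bigr)
 \Biggl(\,\sum_{j\in\G,\ j_o\le j\le n}a_j\Biggr)^{-1}.
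\end{equation}
By \eqref{wiener}, the right-hand side is at most $2C\varepsilon$ for some
$n$ independent of the vertex. Every interior point of $\mathcal K$ lies
inside such a cylinder, with a slightly later vertex. As $\varepsilon$ and
$\mathcal K$ are arbitrary, the essential upper and lower limits of
$\varphi(u)$ agree at every point of $E_T$. Their common value is a
continuous representative, which proves (ii).

If (i) fails, then (ii) fails by Theorem~\ref{sharp}(a), which is proved
independently in Section~\ref{sec:sharp}.
\end{proof}

\subsection{The explicit modulus}
\begin{proof}[Proof of Theorem~\ref{dini}]
Here the constants have the dependence stated in the theorem. We have
$P_j\asymp\rho_j^{-2s}$, so every $j$ is regular for a suitable
$\lambda=\lambda(N,s,\Lambda)$. Since $2s\ge1$, we also have $a_j\asymp1$.
Take $\varepsilon=0$, $H=1+\Lip(\varphi;I)$ and $g=0$. Then
$\tau_j\asymp\rho_j^{2s}$, and there is $c_o\in(0,1)$ such that
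\[
 Q_{c_o\rho_j}\subset\mathcal Q_j\subset Q_{\rho_j/c_o}
 \qquad\text{for all }j .
\]
Let $j_o$ be the first index with $\rho_{j_o}\le c_o\rho$. Letting
$n\to\infty$ in \eqref{sum-est}, we obtain
\[
 \int_0^{c_o\rho_{j_o}}\essosc_{Q_r}v\,\frac{\dd r}r
 \le\log2\sum_{j\ge j_o}\Omega_j\le C|I| .
\]
The integral over $(c_o\rho_{j_o},\rho)$ is at most $H|I|\log(2/c_o^2)$. This
proves \eqref{dini-est}. Since $\essosc_{Q_r}v$ is nondecreasing in $r$,
\eqref{log-est} follows.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}
We construct a planar solution $u(x,t)=-w(x_1,t)$, with $w$ odd and
nondecreasing in $x_1$. From here on, $x$ denotes the scalar variable $x_1$
when it is an argument of $w$.

Fix a smooth, odd, nondecreasing function $\chi$ that is concave on
$[0,\infty)$, with $\chi(\xi)=\xi$ on $[0,\frac12]$ and $\chi=1$ on
$[2,\infty)$. By concavity, $\chi(\xi)\ge\xi/2$ on $[0,2]$. Since $m\ge3$,
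there is $C_1\ge1$ such that, for $\xi\ge0$,
\begin{equation}\label{chi}
 \chi(\xi)\le\min\{1,\xi\},\qquad\chi(2\xi)\le2\chi(\xi),\qquad
 |\chi''|+|(\chi^m)''|\le C_1\chi .
\end{equation}

\subsection{Construction of the solution}
For $\epsilon\in(0,1)$, consider
\begin{equation}\label{viscous}
 \partial_tw^\epsilon-w^\epsilon\partial_xw^\epsilon
 +\LL_{>\epsilon}\varphi(w^\epsilon)=\epsilon\,\partial_x^2w^\epsilon,
 \qquad w^\epsilon(\cdot,0)=2\chi ,
\end{equation}
where a jump $z$ acts through its first coordinate $z_1$. The operator
$\LL_{>\epsilon}$ is bounded, so this is a semilinear heat equation. The
usual contraction argument and the maximum principle give a unique bounded
classical solution for all times, with $|w^\epsilon|\le2$. By uniqueness it
is odd. The derivative $p=\partial_xw^\epsilon$ solves
\[
 \partial_tp-w^\epsilon\partial_xp-\epsilon\,\partial_x^2p
 =q\,p+\int_{|z|>\epsilon}\bigl(\varphi'(w^\epsilon)p\bigr)(x+z_1,t)\dd\mu(z),
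\]
with $q$ bounded on bounded time intervals. As $\varphi'\ge0$, we have
$p\ge0$, and $p>0$ for $t>0$ by the strong maximum principle. In particular,
$w^\epsilon>0$ for $x>0$.

The functions $w^\epsilon(\cdot,t)$ have total variation at most $4$. By
\eqref{viscous}, their integrals against a fixed test function are Lipschitz
in $t$, uniformly in $\epsilon$. Hence a subsequence converges in
$C([0,T];L^1_{\rm loc})$, for every $T$, to a function $w$ that is odd and
nondecreasing in $x$.

We check that $u=-w$ is an entropy solution. Multiply the equation for
$u^\epsilon=-w^\epsilon$ by $\one_{\{u^\epsilon>k\}}\psi$. Use Kato's
inequality for the viscous term. For the jumps with $\epsilon<|z|\le\delta$,
use
\[
 \one_{\{a>k\}}\bigl(\varphi(b)-\varphi(a)\bigr)
 \le\varphi(b\vee k)-\varphi(a\vee k).
\]
This gives \eqref{entropy} for $u^\epsilon$, up to the additional term
\[
 \iint\bigl[\epsilon(u^\epsilon\vee k)\Delta\psi
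   +\varphi(u^\epsilon\vee k)\LL_{\le\epsilon}\psi\bigr]\dd x\dd t ,
\]
which tends to zero with $\epsilon$. We may pass to the limit whenever
$\{u=k\}$ is a null set. The countably many remaining levels are reached
from above. The same argument applies to $-u$.

\subsection{A shrinking barrier}
For $0<R\le1$, define
\begin{equation}\label{Gamma}
 \Gamma(R)=\left[1+2(m-2)\int_R^1\bigl(1+C_1P(\rho)\bigr)\dd\rho
 \right]^{-\frac1{m-2}} .
\end{equation}
Let $R(t)$ solve $R'=-\Gamma(R)/2$ with $R(0)=1$, and put
$\gamma(t)=\Gamma(R(t))$. Then
\begin{equation}\label{ode}
 R'=-\gamma/2,\qquad \gamma'=-\bigl(1+C_1P(R)\bigr)\gamma^m .
\end{equation}
The radius reaches zero at the time
\[
 T_*=\int_0^1\frac{2\dd R}{\Gamma(R)}
 \le C(m)\left(1+\int_0^1\rho P(\rho)\dd\rho\right).
\]
This time is finite in case (a) by \eqref{P-basic}, and in case (b) because
$P(\rho)=c(N)/\rho$.

\begin{lemma}\label{barrier}
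For $0\le t<T_*$, we have $w(x,t)\ge\gamma(t)$ for a.e.\ $x>2R(t)$.
\end{lemma}

\begin{proof}
Fix $T'<T_*$, and take $\epsilon$ so small that
$C_1\epsilon<R^2\gamma^{m-1}$ on $[0,T']$. For $x\ge\epsilon$, set
\[
 b(x,t)=\gamma(t)\chi(\xi),\qquad \xi=\frac{x-\epsilon}{R(t)} .
\]
It suffices to prove that $w^\epsilon>b$ on $[\epsilon,3]\times[0,T']$. The
inequality then extends to $x\ge3$, where $b$ is constant in $x$ and
$w^\epsilon$ is nondecreasing, and we can let $\epsilon\downarrow0$.

\smallskip\noindent\textit{Step 1: the first contact.}
The strict inequality holds at $t=0$ and at $x=\epsilon$. If it fails
somewhere, there is a first contact point $(\bar x,\bar t)$, with
$\bar x>\epsilon$ and $\bar t>0$. Then $w^\epsilon(\cdot,\bar t)\ge
b(\cdot,\bar t)$ on $[\epsilon,\infty)$. At the contact point,
\[
 w^\epsilon=b,\qquad\partial_xw^\epsilon=\partial_xb,\qquad
 \partial_x^2w^\epsilon\ge\partial_x^2b,\qquad
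 \partial_tw^\epsilon\le\partial_tb .
\]
Since $\chi\ge\xi/2$ wherever $\xi\ge0$ and $\chi'\ne0$, \eqref{ode} and
\eqref{chi} give
\begin{equation}\label{local-terms}
 \partial_tb-b\,\partial_xb
 =\gamma'\chi+\frac{\gamma^2\chi'}R\Bigl(\frac\xi2-\chi\Bigr)\le\gamma'\chi,
 \qquad-\epsilon\,\partial_x^2b\le\frac{C_1\epsilon\gamma}{R^2}\chi .
\end{equation}

\smallskip\noindent\textit{Step 2: the nonlocal term.}
Write $h=\varphi(w^\epsilon(\cdot,\bar t))$, and evaluate $\xi,R,\gamma$ at
the contact point. We claim that
\begin{equation}\label{second-difference}
 2h(\bar x)-h(\bar x+z_1)-h(\bar x-z_1)
 \le2C_1\gamma^m\chi(\xi)\min\{1,z_1^2/R^2\}.
\end{equation}
If $|z_1|\le R\xi$, both points $\bar x\pm z_1$ lie in $[\epsilon,\infty)$.
The left-hand side is then at most the same expression for $\varphi(b)$,
which is bounded by
\[
 \gamma^m\min\Bigl\{2\chi(\xi)^m,\
   \frac{z_1^2}{R^2}\sup_{[0,2\xi]}|(\chi^m)''|\Bigr\}.
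\]
Now \eqref{chi} gives the claim. If $|z_1|>R\xi$, we use that $h$ is odd and
nondecreasing, so that $h(\bar x+z_1)+h(\bar x-z_1)\ge0$. The left-hand side
is then at most
$2\gamma^m\chi(\xi)^m\le2\gamma^m\chi(\xi)\min\{1,\xi^2\}$, and the claim
follows again.

\smallskip\noindent\textit{Step 3: the contradiction.}
Integrating \eqref{second-difference} gives
$\LL_{>\epsilon}h(\bar x)\le C_1P(R)\gamma^m\chi(\xi)$. Insert this and
\eqref{local-terms} into \eqref{viscous}, and use \eqref{ode}. Since
$\chi(\xi)>0$, we obtain
\[
 0\le\Bigl(\gamma'+C_1P(R)\gamma^m+\frac{C_1\epsilon\gamma}{R^2}\Bigr)\chi(\xi)
 =\Bigl(\frac{C_1\epsilon}{R^2}-\gamma^{m-1}\Bigr)\gamma\,\chi(\xi)<0 ,
\]
which is impossible.
\end{proof}

\subsection{Conclusion}
By Lemma~\ref{barrier} and the oddness of $w$,
\[
 \essosc_{B_{3R(t)}}\varphi(u(\cdot,t))\ge2\,\Gamma(R(t))^m,
 \qquad 0<t<T_*,
\]
and $R(t)\to0$ as $t\uparrow T_*$. In case (a), \eqref{P-basic} and
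\eqref{Gamma} show that $\Gamma(0+)>0$. Hence the essential oscillation of
$\varphi(u)$ on every neighborhood of $(0,T_*)$ is at least
$2\Gamma(0+)^m$. In case (b), \eqref{Gamma} gives
$\Gamma(R)\ge c(1+|\log R|)^{-1/(m-2)}$, and we take $r(t)=3R(t)$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Al} N.~Alibaud,
\emph{Entropy formulation for fractal conservation laws},
J. Evol. Equ. 7 (2007), 145--175.

\bibitem{ACJ} N.~Alibaud, S.~Cifani and E.~R.~Jakobsen,
\emph{Optimal continuous dependence estimates for fractional degenerate
parabolic equations}, Arch. Ration. Mech. Anal. 213 (2014), 705--762.

\bibitem{ADV} N.~Alibaud, J.~Droniou and J.~Vovelle,
\emph{Occurrence and non-appearance of shocks in fractal Burgers equations},
J. Hyperbolic Differ. Equ. 4 (2007), 479--499.

\bibitem{AEJM} N.~Alibaud, J.~Endal, E.~R.~Jakobsen and O.~M{\ae}hlen,
\emph{Nonlocal degenerate parabolic hyperbolic equations on bounded domains},
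arXiv:2310.06453.

\bibitem{AC} I.~Athanasopoulos and L.~Caffarelli,
\emph{Continuity of the temperature in boundary heat control problems},
Adv. Math. 224 (2010), 293--315.

\bibitem{ACM} I.~Athanasopoulos, L.~Caffarelli and E.~Milakis,
\emph{The two-phase Stefan problem with anomalous diffusion},
arXiv:2111.15600.

\bibitem{Ca} L.~Caffarelli,
\emph{A Harnack inequality approach to the regularity of free boundaries.
Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem{CC} C.~H.~Chan and M.~Czubak,
\emph{Regularity of solutions for the critical $N$-dimensional Burgers'
equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 471--501.

\bibitem{CJ} S.~Cifani and E.~R.~Jakobsen,
\emph{Entropy solution theory for fractional degenerate
convection--diffusion equations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 413--441.

\bibitem{DKSV} M.~Dabkowski, A.~Kiselev, L.~Silvestre and V.~Vicol,
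\emph{Global well-posedness of slightly supercritical active scalar
equations}, Anal. PDE 7 (2014), 43--72.

\bibitem{DQR16} A.~de Pablo, F.~Quir\'os and A.~Rodr\'iguez,
\emph{Nonlocal filtration equations with rough kernels}, arXiv:1509.09143.

\bibitem{DQR18} A.~de Pablo, F.~Quir\'os and A.~Rodr\'iguez,
\emph{Regularity theory for singular nonlocal diffusion equations},
arXiv:1710.02303.

\bibitem{DGV} J.~Droniou, T.~Gallou\"et and J.~Vovelle,
\emph{Global solution and smoothing effect for a non-local regularization of
a hyperbolic equation}, J. Evol. Equ. 3 (2003), 499--521.

\bibitem{KLP} K.~Kim, H.-S.~Lee and H.~Prasad,
\emph{Logarithmic continuity for the nonlocal degenerate two-phase Stefan
problem}, arXiv:2504.17383.

\bibitem{KNS} A.~Kiselev, F.~Nazarov and R.~Shterenberg,
\emph{Blow up and regularity for fractal Burgers equation},
Dyn. Partial Differ. Equ. 5 (2008), 211--240.

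\bibitem{Kr} S.~N.~Kru\v zkov,
\emph{First order quasilinear equations in several independent variables},
Math. USSR-Sb. 10 (1970), 217--243.

\bibitem{Li} Z.~Li,
\emph{Continuity of solutions to nonlocal nonlinear diffusion equations},
arXiv:2611.11235.

\bibitem{Liao} N.~Liao,
\emph{On the modulus of continuity of solutions to nonlocal parabolic
equations}, J. Lond. Math. Soc. 110 (2024).

\bibitem{Pr} W.~E.~Pruitt,
\emph{The growth of random walks and L\'evy processes},
Ann. Probab. 9 (1981), 948--956.

\bibitem{SW} R.~L.~Schilling and J.~Wang,
\emph{On the coupling property of L\'evy processes},
Ann. Inst. H. Poincar\'e Probab. Stat. 47 (2011), 1147--1159.

\bibitem{Si11} L.~Silvestre,
\emph{On the differentiability of the solution to the Hamilton--Jacobi
equation with critical fractional diffusion},
Adv. Math. 226 (2011), 2020--2039.

\bibitem{Si19} L.~Silvestre,
\emph{Oscillation properties of scalar conservation laws},
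arXiv:1708.03401.

\end{thebibliography}

\end{document}
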